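# ADDITIVE SPATIAL REGRESSION IN MARKOV RANDOM FIELDS: EXISTENCE, CLASSIFICATION AND ROOT-$N$ ESTIMATION

Claude

*Autonomous unpublished manuscript*

Additive and partially linear regressions of a lattice variable on its neighbors have been treated as approximations, because no nonlinear Markov random field with such a conditional mean was available. In this paper such fields are constructed and classified. They form a family indexed by one increasing function and finitely many parameters. In two or more dimensions, and under regularity conditions, there are no other reflection-symmetric first-order fields with an additive conditional mean, provided that one component is monotone or the field is isotropic. Thus all the additive components are proportional, and the conditional mean determines the conditional distribution up to one constant. In particular, a partially linear model of the kind fitted to the Mercer and Hall wheat data can be such a field only if it is linear. The classification leads to an explicit estimator of the nonparametric component that converges at the parametric rate. A functional central limit theorem and a chi-square test of linearity are established without mixing conditions.

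**1. Introduction.** Continuous measurements on a regular grid are usually analyzed with the joint models of Whittle [16] or the conditional models of Besag [1]. The best known conditional model is the auto-normal scheme, in which the mean at a site, given all other sites, is linear in the neighboring values. Replacing this linear function by an arbitrary one requires smoothing in four dimensions even on the plane. In time series this difficulty is commonly avoided by additive autoregression, and it is natural to seek a spatial counterpart,

$$
E[Y_i\mid Y_j,\ j\ne i]=\mu+\sum_{r=1}^d\{g_r(Y_{i+e_r})+g_r(Y_{i-e_r})\},\qquad i\in\mathbb Z^d, \tag{1.1}
$$

where $e_1,\dots,e_d$ are the unit vectors.

Gao, Lu and Tjøstheim [6] developed marginal integration for additive and partially linear spatial regression, and Lu, Lundervold, Tjøstheim and Yao [12] developed backfitting. With $N$ observations from a strongly mixing field, both obtain the one-dimensional rate $N^{-2/5}$. Both also regard the additive form as an approximation. The authors of [6] report that they could not construct a nonlinear additive or semiparametric model that is Markov, and they show that Gaussian conditional distributions with constant variance force linearity. They also point to the lack of an asymptotic theory for testing linearity. The compatibility problem arises again for additive graphical models; see Voorman, Shojaie and Witten [15].

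The purpose of this paper is to determine when (1.1) holds exactly in a Markov field, and what this implies for inference. There are three main results.

First, nonlinear additive Markov fields exist. For every smooth increasing $g$ satisfying suitable growth conditions, there is a stationary first-order Markov field with

$$
E[Y_i\mid Y_j,\ j\ne i]=\mu+\sum_{r=1}^d\beta_r\{g(Y_{i+e_r})+g(Y_{i-e_r})\}. \tag{1.2}
$$

If $a$ denotes the right-hand side, the conditional density of $Y_i$ is proportional to

$$
g'(y)\exp\Big\{-\int_0^y(t-a)g'(t)\,dt\Big\}. \tag{1.3}
$$

Second, for $d\ge2$ and under the conditions of Theorem 3.2, there are no other such fields. No form is assumed for the conditional density. Both the exponential family (1.3) and the proportionality of the components in (1.2) are conclusions.

Third, since $g$ determines the conditional density as well as its mean, it can be estimated at the rate $N^{-1/2}$, uniformly on compact sets. This holds for every stationary field in the model with finite conditional variances, including those with long-range dependence, and it yields a test of linearity.

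Several ingredients are classical. The function $1/g'$ is the Stein kernel of (1.3); see Stein [13]. That (1.3) has mean $a$ is, after the substitution $u=g(y)$, the conjugate prior identity of Diaconis and Ylvisaker [4]. In the variables $g(Y_i)$, the energy of the field is that of Hopfield's graded response network [8], whose Gibbs distribution appears in Wong [17]. The existence theorem comes from putting these facts together. The principal contribution is the converse, for which I know of no precedent with nonlinear regressions. On the line, Bryc [2] classified certain fields with linear regressions and quadratic conditional variances.

For inference we use the coding method of [1]. That parametric inference for Markov fields can dispense with mixing was shown by Guyon and Hardouin [7] and Comets and Janžura [3]. Kaiser, Lahiri and Nordman [9] use a related device for goodness-of-fit tests.

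Section 2 defines the models and estimators. The main results are stated in Section 3 and illustrated in Section 4. Section 5 lists some open questions, and the Appendix contains the proofs.

**2. Notation and definition of models and estimators.** Let $d\ge2$, put $e_{-r}=-e_r$, and let $X_i=(Y_{i+e_k}:k=\pm1,\dots,\pm d)$ be the vector of neighbors of site $i$. By a *scheme* we mean a family of densities on $\mathbb R$ of the form

$$
p(y\mid x)=\frac{b(y)}{Z(x)}\prod_{r=1}^d\psi_r(y,x_r)\psi_r(y,x_{-r}),\qquad x\in\mathbb R^{2d}, \tag{2.1}
$$

where $b$ and the $\psi_r$ are positive and continuous, $\psi_r(y,z)=\psi_r(z,y)$, and $Z(x)$ is the normalizing constant. This is the Hammersley–Clifford form [1] of a positive, continuous, translation invariant first-order Markov model that is unchanged when two opposite neighbors are interchanged.

A random field *follows* the scheme if, for every $i$, the conditional density of $Y_i$ given all other variables is $p(\cdot\mid X_i)$. We write $E_x$ for expectation under $p(\cdot\mid x)$, and set

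$$
m(x)=E_x[Y],\qquad \varepsilon_i=Y_i-m(X_i).
$$

Let $\mathcal G$ be the class of continuously differentiable functions $g$ with $g(0)=0$, $g'>0$ and

$$
V(y):=\int_0^y t\,g'(t)\,dt\longrightarrow\infty\qquad\text{as }|y|\to\infty .
$$

For $g\in\mathcal G$ and all $\delta,c>0$,

$$
|g|\le\delta V+C_\delta,\qquad \int(1+|y|)g'(y)e^{-cV(y)}\,dy<\infty. \tag{2.2}
$$

Indeed, $g'(t)\le\delta|t|g'(t)$ for $|t|\ge1/\delta$, and $\int|y|g'e^{-cV}dy=2/c$. Hence, for each $a\in\mathbb R$, we can choose $c_a$ so that

$$
p_a(y)=g'(y)T_a(y),\qquad T_a(y)=c_a\exp\{ag(y)-V(y)\}, \tag{2.3}
$$

defines a density $p_a$ with a finite mean. Since $T_a'=-(y-a)p_a$ and $T_a(\pm\infty)=0$, that mean is $a$. Moreover,

$$
T_a(t)=\int_t^\infty(y-a)p_a(y)\,dy,\qquad \int(y-a)g(y)p_a(y)\,dy=1, \tag{2.4}
$$

the second identity following by integration by parts.

The *auto-additive scheme* with parameters $\mu\in\mathbb R$, $\beta\in\mathbb R^d$ and $g\in\mathcal G$ is

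$$
p(y\mid x)=p_{m(x)}(y),\qquad m(x)=\mu+\sum_{r=1}^d\beta_r\{g(x_r)+g(x_{-r})\}. \tag{2.5}
$$

We next define the estimators. Suppose that a field following (2.5) is observed on $\prod_r\{1,\dots,n_r\}$, and let $N=\prod_r n_r$. Fix $L>0$ and put $D=[-L,L]^{2d}$. Call a site even or odd according to the sum of its coordinates. Let $\mathcal S$ be the set of even interior sites with $X_i\in D$, and let $n$ be its size. Sums over $i$ run over $\mathcal S$.

The method rests on (2.3) and (2.4). If $F$ is the distribution function of $Y_i$ and $T(t)=E[\varepsilon_iI(Y_i>t)]$, then $dg=dF/T$, whatever the distribution of $X_i$. Like a cumulative hazard function, $g$ can therefore be estimated without estimating a density. There are three steps.

*Step 1. Forming residuals.* Divide $[-L,L]$ into $K=K_n$ equal intervals. Divide $D$ into $J^{2d}$ equal cubes, where $J=\lfloor K^{1/(2d)}\rfloor$. Regress $Y_i$ by least squares on the following functions of $X_i$:

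- $I_A(x_r)+I_A(x_{-r})$, for each interval $A$ and each $r$;
- the indicators of the cubes.

There are at most $(d+1)K$ regressors. Denote the residuals by $\hat\varepsilon_i$.

*Step 2. Estimating $g$.* With $\chi_y(t)=I(t\le y)-I(t\le0)$, put

$$
\hat T(t)=\frac1n\sum_i\hat\varepsilon_iI(Y_i>t),\qquad
\hat g(y)=\frac1n\sum_i\frac{\chi_y(Y_i)}{\hat T(Y_i)},\qquad |y|\le L. \tag{2.6}
$$

*Step 3. Estimating $\theta=(\mu,\beta^\tau)^\tau$.* Let

$$
W(x)=\big(1,\ g(x_1)+g(x_{-1}),\ \dots,\ g(x_d)+g(x_{-d})\big)^\tau,
$$

and define $\hat W$ in the same way from $\hat g$. Then $\hat\theta$ is the least squares coefficient of $Y_i$ on $\hat W(X_i)$.

The estimators are well defined with probability tending to one, and may be given arbitrary values otherwise.

**3. Structural and asymptotic properties.** The following assumptions are used. The first two concern the structure of the models, and the last two concern estimation.

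ASSUMPTION 3.1. The representation (2.1) can be chosen with $\psi_r\le1$ for all $r$, and with

$$
|m(x)|\le\sum_k\rho(x_k),\qquad \int(1+|y|)e^{t\rho(y)}b(y)\,dy<\infty
$$

for some continuous $\rho\ge0$ and some $t>0$.

ASSUMPTION 3.2. We have $g\in\mathcal G$ and $B\limsup_{|y|\to\infty}|g(y)/y|<1$, where $B=2\sum_r|\beta_r|$.

ASSUMPTION 3.3. The field $\{Y_i\}$ is strictly stationary and follows (2.5), and $\int y^2p_a(y)\,dy<\infty$ for every $a$.

ASSUMPTION 3.4. As $n\to\infty$, $K/n^{1/2}\to0$ and $K/n^{d/(2d+1)}\to\infty$.

REMARK 3.1. (i) Assumption 3.1 is a stability condition: the pair potentials $-\log\psi_r$ are bounded below, and the single-site measure has suitable moments. If $m$ is bounded, only a first moment is required.

(ii) Assumption 3.2 holds for every $\beta$ if $g\in\mathcal G$ grows sublinearly.

(iii) Assumption 3.3 involves neither mixing nor ergodicity. It asks for no smoothness beyond the one continuous derivative that Theorem 3.2 shows to be automatic.

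We begin with existence.

THEOREM 3.1. *Let Assumption 3.2 hold. Then (2.5) has the form (2.1) and satisfies Assumption 3.1. There is a strictly stationary field on $\mathbb Z^d$ that follows it, has $E|Y_0|<\infty$ and satisfies (1.2).*

For the converse, call a function *regular* if it is continuously differentiable and its derivative has only finitely many zeros.

THEOREM 3.2. *Let a scheme (2.1) satisfy Assumption 3.1 and one of the following conditions.*

(i) *The mean has the semiparametric form*

$$
m(x)=g_1(x_1)+g_1(x_{-1})+H(x_2,x_{-2},\dots,x_d,x_{-d}),
$$

*where $g_1$ is strictly monotone, and for any $z\ne z'$ there is a $v\in\mathbb R^{2d-3}$ with $H(z,v)\ne H(z',v)$.*

(ii) *The mean has the additive form*

$$
m(x)=\mu_0+\sum_{r=1}^d\{g_r(x_r)+g_r(x_{-r})\},
$$

*where $g_2$ is regular, and either $g_1$ is strictly monotone or $\psi_1=\psi_2$.*

*Then the scheme is auto-additive. That is, (2.5) holds for a unique $(\mu,\beta,g)$ with $g\in\mathcal G$.*

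REMARK 3.2. Every auto-additive scheme with $\beta_1\beta_2\ne0$ satisfies both (i) and (ii). Under Assumption 3.1, each condition therefore characterizes these schemes. In (i), additivity of $H$ is a conclusion. In the isotropic case of (ii), monotonicity of the components is a conclusion. In either case the mean determines the scheme up to the change $(\beta,g)\mapsto(\beta/\lambda,\lambda g)$, where $\lambda>0$ plays the role of a precision.

COROLLARY 3.1. *Let $d=2$, let Assumption 3.1 hold, and suppose that*

$$
m(x)=\gamma(x_1+x_{-1})+h(x_2+x_{-2}), \tag{3.1}
$$

*where $\gamma\ne0$ and $h$ has no nonzero period. Then $h$ is affine and the scheme is auto-normal.*

We turn to estimation. Limits are taken as $\min_r n_r\to\infty$. By Lemma A.6, almost surely $n/N$ has a positive limit, and the empirical distribution of $\{X_i:i\in\mathcal S\}$ converges to a distribution $Q$ with support $D$. These limits may be random, but they depend only on the values at odd sites. Put

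$$
T(t)=\int T_{m(x)}(t)\,Q(dx),\qquad M=\int WW^\tau dQ,\qquad
\Phi_y(z)=\int\frac{\chi_y(t)I(z>t)}{T(t)}\,dg(t),
$$

$$
\xi_y(x,z)=\frac{\chi_y(z)}{T(z)}-\{z-m(x)\}\{\Phi_y(z)-E_x\Phi_y(Y)\}.
$$

Let $X$ have distribution $Q$, and let $Y$ have density $p(\cdot\mid X)$ given $X$. Let $(\mathbb G(\cdot),\zeta)$ be centered Gaussian with the same covariances as $\big(\xi_\cdot(X,Y),\ W(X)\{Y-m(X)\}\big)$.

THEOREM 3.3. *Let Assumptions 3.3 and 3.4 hold. Conditionally on almost every realization at the odd sites,*

$$
\sqrt n(\hat g-g)\xrightarrow{D}\mathbb G\qquad\text{in }\ell^\infty[-L,L], \tag{3.2}
$$

*where $\mathbb G$ has continuous paths. Jointly with (3.2),*

$$
\sqrt n(\hat\theta-\theta)\xrightarrow{D}M^{-1}\Big[\zeta-\int W(x)\sum_{r=1}^d\beta_r\{\mathbb G(x_r)+\mathbb G(x_{-r})\}\,Q(dx)\Big]. \tag{3.3}
$$

*In particular, unconditionally and for every $r$,*

$$
\sup_{|y|\le L}|\hat\beta_r\hat g(y)-\beta_rg(y)|=O_P(N^{-1/2}). \tag{3.4}
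$$

REMARK 3.3. The rate cannot be improved, since the model contains the regular parametric family of auto-normal fields. The gain over $N^{-2/5}$ comes from the Markov property. The estimators of [6] and [12] do not use this property, and they remain meaningful when the additive form is only an approximation. No such robustness is claimed for (2.6).

To test linearity, fix distinct nonzero points $y_1,\dots,y_q$ in $[-L,L]$, with $q\ge2$. Let $A$ be a $(q-1)\times q$ matrix of full rank with $A(y_1,\dots,y_q)^\tau=0$. Define $\hat\Phi_y$ by using $\hat g$ and $\hat T$ in the formula for $\Phi_y$, and put

$$
\hat\xi_{i,y}=\frac{\chi_y(Y_i)}{\hat T(Y_i)}-\hat\varepsilon_i\{\hat\Phi_y(Y_i)-\bar\Phi_{i,y}\}.
$$

Here $\bar\Phi_{i,y}$ is the average of $\hat\Phi_y(Y_j)$ over those $j\in\mathcal S$ for which $X_j$ lies in the same cube as $X_i$. Let $\hat\Sigma$ have entries $n^{-1}\sum_i\hat\xi_{i,y_k}\hat\xi_{i,y_l}$, let $\hat{\mathbf g}=(\hat g(y_1),\dots,\hat g(y_q))^\tau$, and set

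$$
\mathcal L_n=n(A\hat{\mathbf g})^\tau(A\hat\Sigma A^\tau)^{-1}A\hat{\mathbf g}.
$$

COROLLARY 3.2. *Let Assumptions 3.3 and 3.4 hold. If $g$ is linear, then $\mathcal L_n\xrightarrow{D}\chi^2_{q-1}$. If the ratios $g(y_l)/y_l$ are not all equal, then $\mathcal L_n/n$ converges in probability to an almost surely positive limit.*

**4. Illustrative examples.** For $g(y)=y/\sigma^2$, the density $p_a$ is $N(a,\sigma^2)$. Then (2.5) is the auto-normal scheme with coefficients $\gamma_r=\beta_r/\sigma^2$, and Assumption 3.2 is the familiar condition $2\sum_r|\gamma_r|<1$.

For $g(y)=\lambda\arctan y$, we obtain the Pearson type IV densities

$$
p_a(y)\propto(1+y^2)^{-1-\lambda/2}\exp(\lambda a\arctan y).
$$

A stationary field exists for all $\beta$ and all $\lambda>0$, and Theorem 3.3 applies when $\lambda>1$. In contrast, no multiple of $\tanh$ belongs to $\mathcal G$. Hence no scheme satisfying Assumption 3.1 has additive components that are nonzero multiples of $\tanh$. The influence of a neighbor may saturate, but not that quickly.

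Next let $g$ be the inverse of $u\mapsto u+u^3$, with $\mu=0$ and all $\beta_r$ equal. Then $\{g(Y_i)\}$ is the lattice $\phi^4$ field, which has a phase transition at strong positive coupling [14]. There are then stationary fields following the scheme that are not mixing, and Theorem 3.3 still applies to them.

Some restriction is needed in Theorem 3.2. Let $\nu_k$, $k=\pm1,\dots,\pm d$, be distinct powers of 3, and let $q_0$ be the standard normal quantile function. Put

$$
q_1(\omega)=q_0(\omega)+\sum_ka_k\cos(2\pi\nu_k\omega),\qquad u_k(y)=\cos\{2\pi\nu_kq_1^{-1}(y)\},
$$

with the $a_k$ so small that $q_1'>0$. Let $b$ be the density with quantile function $q_1$. Give the bond $(i,i+e_r)$ the nonsymmetric factor $1+\frac12u_r(y_i)u_{-r}(y_{i+e_r})$. Under $b$, each $u_k$ has mean zero, and products of two or more distinct $u_k$ are orthogonal to both $1$ and $y$. It follows that

$$
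m(x)=\tfrac14\sum_ka_ku_{-k}(x_k).
$$

Thus nonproportional components can occur when symmetry and monotonicity are both abandoned.

Finally, consider the Mercer and Hall wheat data. The model fitted in Section 4 of [6] has the form (3.1), with $\hat\gamma=0.335$ and an apparently nonlinear $h$. By Corollary 3.1, such a function, if not periodic, is not the mean of any scheme satisfying Assumption 3.1, whatever the shape of the conditional distribution. If the fitted form is correct, then homogeneity, reflection symmetry, the first-order Markov property or the regularity conditions must fail. Inhomogeneity was already raised in [6] as a possible explanation.

**5. Conclusion and future studies.** Nonlinear additive regression is compatible with the spatial Markov property, but in a much more rigid way than in time series. Under the conditions of Theorem 3.2, a single increasing function governs all directions and the whole conditional distribution. This rigidity makes the function estimable at the parametric rate.

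Several questions remain. The classification does not cover nonsymmetric pair potentials, larger neighborhoods, or anisotropic fields with no monotone component. The estimators use only the even sites as responses and are not claimed to be efficient. Their finite sample behavior has not been studied here. Corollary 3.2 tests linearity within the Markov class, and it does not give the limit distribution of the kernel statistic proposed in [6] for general mixing fields.

## APPENDIX: PROOFS OF THEOREMS 3.1–3.3

The symbol $C$ stands for a finite constant that need not be the same at each appearance.

**A.1. Technical lemmas.** In Lemmas A.1–A.5, the scheme satisfies Assumption 3.1. The plan is to show that the conditional covariance between $Y_i$ and an additive component, evaluated at $Y_i$, does not depend on the neighbors. This one identity is then extended to a Stein identity, which determines the conditional density.

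By dominated convergence, $Z$ and $m$ are continuous. Let $\mathcal F$ be the class of continuous functions $h$ with $|h(y)|\le C(1+|y|)(1+\rho(y))^k$ for some $C$ and $k$. For $h\in\mathcal F$, the function

$$
\Psi_rh(y)=\int\psi_r(y,z)h(z)b(z)\,dz
$$

is bounded and continuous. Call $\psi_r$ *complete* if $h\in\mathcal F$ and $\Psi_rh=0$ imply $h=0$.

We say that *axis $r$ is additive with component $f$* if $m(x)-f(x_r)-f(x_{-r})$ does not depend on $(x_r,x_{-r})$. Then $f$ is continuous and $|f|\le C+\rho$. For such an axis write $\psi=\psi_r$ and $\Psi=\Psi_r$. A *transverse product* is a function $w(y)=\prod_{k\ne\pm r}\psi_{|k|}(y,x_k)$. By the definition of $m$, for each transverse product there is a constant $m_0$ such that

$$
\int\{y-f(z)-f(z')-m_0\}\psi(y,z)\psi(y,z')w(y)b(y)\,dy=0\qquad\text{for all }z,z'. \tag{A.1}
$$

We use the following standard fact.

(M) Let $\nu$ be a finite signed measure with $\int\exp(t\sum_{l\le k}|f_l|)\,d|\nu|<\infty$ for some $t>0$. If $\nu$ annihilates all polynomials in $f_1,\dots,f_k$, then its image under $(f_1,\dots,f_k)$ is zero.

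Indeed, the Fourier transform of the image is analytic near $\mathbb R^k$, and all its derivatives vanish at the origin.

LEMMA A.1. *Let axis $r$ be additive with component $f$.*

(i) *If $h\in\mathcal F$ and $\Psi h=0$, then $\Psi(fh)=0$.*

(ii) *If $f$ is strictly monotone, then $\psi$ is complete.*

(iii) *Under condition (i) of Theorem 3.2, $\psi_2$ is complete.*

PROOF. (i) Multiply (A.1) by $h(z)b(z)f(z')h(z')b(z')$ and integrate over $z$ and $z'$. Fubini's theorem applies by Assumption 3.1, and gives

$$
\int\big[(y-m_0)\,\Psi h\,\Psi(fh)-\{\Psi(fh)\}^2-\Psi h\,\Psi(f^2h)\big]wb\,dy=0.
$$

Only the square remains, so $\Psi(fh)=0$.

(ii) If $\Psi h=0$, then by (i) the measure $\psi(0,z)h(z)b(z)\,dz$ annihilates all powers of $f$. By (M) and the injectivity of $f$, it is zero.

(iii) Let $\Psi_2h=0$. Integrate the identity $Z(x)E_x[Y-m(x)]=0$ against $h(x_2)b(x_2)\,dx_2$. Every term except the one containing $H$ vanishes. Writing $v=(x_{-2},\dots,x_{-d})$, we obtain

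$$
\int\Psi_2\{H(\cdot,v)h\}(y)\,\psi_1(y,x_1)\prod_{k\ne1,2}\psi_{|k|}(y,x_k)\,b(y)\,dy=0\qquad\text{for all }x_1.
$$

By (ii), $\psi_1$ is complete, so $\Psi_2\{H(\cdot,v)h\}=0$. Since $|H(\cdot,v)|\le C+\rho$, this step can be repeated. Thus $\psi_2(0,z)h(z)b(z)\,dz$ annihilates all polynomials in the functions $H(\cdot,v)$ with $v$ rational. These countably many continuous functions separate points, and so they generate the Borel $\sigma$-field. By (M) and a monotone class argument, $h=0$. □

For a finite set $\Lambda\subset\mathbb Z^d$ with fixed values outside it, let $E_\Lambda$ denote expectation under the density proportional to $\prod_{i\in\Lambda}b(y_i)$ times the factors $\psi_r$ of all bonds meeting $\Lambda$. Under this law, $Y_i$ has conditional density $p(\cdot\mid X_i)$ for each $i\in\Lambda$. The expressions in the next two proofs are bounded by $C\prod_{i\in\Lambda}(1+|y_i|)(1+\rho(y_i))^k$ for some $k$, and hence are integrable.

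LEMMA A.2. *Let axis $r$ be additive with component $f$. Suppose that, for some $l\ne r$, either $\psi_l$ is complete or $\psi_l=\psi_r$. Then $s(x)=E_x[\{Y-m(x)\}f(Y)]$ is constant.*

PROOF. Let $i$ and $j=i+e_r$ belong to $\Lambda$. The variable $\varepsilon_j+f(Y_i)$ does not depend on $Y_i$, so it is orthogonal to $\varepsilon_i$. The same holds with $i$ and $j$ interchanged. Therefore

$$
E_\Lambda s(X_i)=-E_\Lambda[\varepsilon_i\varepsilon_j]=E_\Lambda s(X_j). \tag{A.2}
$$

Take $\Lambda=\{-e_r,0,e_r\}$. Let $u$ and $u'$ be the values at the $2d-1$ outside neighbors of $-e_r$ and of $e_r$, respectively. These sites and the transverse neighbors of $0$ are all distinct, so their values can be chosen freely.

Write $(u;y)$ for the vector of neighbors in which one neighbor on axis $r$ has value $y$ and the others have values $u$. By symmetry, it does not matter which side carries $y$. Put $Z_u(y)=Z(u;y)$ and $S_u(y)=s(u;y)Z_u(y)$. Since $m(u;y)-f(y)$ does not depend on $y$,

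$$
Z_u=\Psi h_0,\qquad S_u=\Psi h_1-f\,\Psi h_2 \tag{A.3}
$$

for some $h_0,h_1,h_2\in\mathcal F$ depending on $u$.

The density of $Y_0$ is proportional to $Z_uZ_{u'}wb$, where $w$ is the transverse product at $0$. By (A.2), $E_\Lambda s(X_{-e_r})=E_\Lambda s(X_{e_r})$. Hence, for every transverse product $w$,

$$
\int Rwb\,dy=0,\qquad R:=S_uZ_{u'}-Z_uS_{u'}\in\mathcal F. \tag{A.4}
$$

If $\psi_l$ is complete, varying $x_l$ in (A.4) gives $R=0$.

If $\psi_l=\psi$, write $w=\psi(\cdot,z)\psi(\cdot,z')\tilde w$. By (A.4) and Lemma A.1(i),

$$
\int R\,f^k\,\psi(\cdot,z)\psi(\cdot,z')\,\tilde wb\,dy=0\qquad\text{for }k=0,1\text{ and all }z,z'.
$$

By (A.3), $R$ is a finite sum of terms $f^k\,\Psi h\,\Psi h'$ with $k\in\{0,1\}$. Integrating over $z$ and $z'$ therefore gives $\int R^2\tilde wb\,dy=0$, and again $R=0$.

In both cases $s(u;y)=s(u';y)$ for all $u,u',y$. Thus $s$ depends only on $x_r$. By symmetry it also depends only on $x_{-r}$, so it is constant. □

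LEMMA A.3. *Let axis $r$ be additive with component $f$, and suppose that $s\equiv\kappa$. Then, for all $x$ and all polynomials $\varphi$,*

$$
E_x[\{Y-m(x)\}\varphi(f(Y))]=\kappa E_x[\varphi'(f(Y))]. \tag{A.5}
$$

*Consequently, if $P_x$ is the distribution of $f(Y)$, then*

$$
\kappa P_x(du)=E_x[\{Y-m(x)\}I(f(Y)>u)]\,du. \tag{A.6}
$$

PROOF. Identity (A.5) holds for $\varphi(u)=1$ and $\varphi(u)=u$. Suppose that it holds for $u^k$, where $k\ge1$. Take $\Lambda=\{i,j\}$ with $j=i+e_r$, and put $U=f(Y_i)$.

Since $\{\varepsilon_i+f(Y_j)\}U^k$ does not depend on $Y_j$,

$$
E_\Lambda[\varepsilon_i\varepsilon_jU^k]=-E_\Lambda[\varepsilon_jf(Y_j)U^k]=-\kappa E_\Lambda U^k.
$$

Since $\varepsilon_j+U$ does not depend on $Y_i$, the induction hypothesis gives

$$
E_\Lambda[\varepsilon_iU^k(\varepsilon_j+U)]=k\kappa E_\Lambda[U^{k-1}(\varepsilon_j+U)]=k\kappa E_\Lambda U^k.
$$

Subtracting, we find that $E_\Lambda\Delta(X_i)=0$, where

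$$
\Delta(x)=E_x\big[\{Y-m(x)\}f(Y)^{k+1}-(k+1)\kappa f(Y)^k\big].
$$

Let $u$ be the values at the outside neighbors of $i$, and put $R(y)=\Delta(u;y)Z_u(y)$. The last identity says that $\int R\,\psi(\cdot,z)wb\,dy=0$, where $z$ is the arbitrary value at $j+e_r$ and $w$ is the transverse product at $j$. By Lemma A.1(i), also $\int Rf\,\psi(\cdot,z)wb\,dy=0$. As in (A.3), $R$ has the form $\Psi h_1-f\Psi h_2$. Integrating over $z$ gives $\int R^2wb\,dy=0$. Hence $\Delta=0$, which completes the induction.

Let $\nu_x$ be the image of $\{y-m(x)\}p(y\mid x)\,dy$ under $f$. The Fourier transforms of $\nu_x$ and $P_x$ are analytic in a strip about the real axis. Comparing Taylor coefficients by (A.5) shows that $\nu_x=-\kappa P_x'$ as distributions. The two sides of (A.6) thus differ by a constant multiple of Lebesgue measure. The constant is zero, because $P_x$ is finite and $\nu_x((u,\infty))\to0$ as $u\to\infty$. □

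LEMMA A.4. *Under the conditions of Lemma A.3, if $f$ is regular, then it is strictly monotone.*

PROOF. We first show that $\kappa\ne0$. Otherwise $\nu_x=0$ for every $x$. The zeros of $f'$ divide $\mathbb R$ into finitely many open intervals. Choose a value in the range of $f$ that is not an endpoint of the image of any of these intervals, and let $t_1,\dots,t_q$ be its preimages. The density of $\nu_x$ is continuous at this value, and so it vanishes there. Fixing $w$, we obtain

$$
\sum_{l=1}^q\omega_l\{t_l-f(z)-f(z')-m_0\}\psi(t_l,z)\psi(t_l,z')=0\qquad\text{for all }z,z', \tag{A.7}
$$

where $\omega_l=w(t_l)b(t_l)/|f'(t_l)|>0$.

Consider the nonzero vectors $v(z)=(\psi(t_l,z))_{l\le q}$. Since $f$ takes infinitely many values, there is a relation $\sum_{j=1}^k\lambda_jv(z_j)=0$ with nonzero $\lambda_j$ and distinct $f(z_j)$. Take one with $k$ minimal; necessarily $k\ge2$.

By (A.7), $\sum_j\lambda_jf(z_j)v(z_j)$ is orthogonal to every $v(z')$ in the inner product with weights $\omega_l$. It lies in their span, so it is zero. Then $\sum_{j\ge2}\lambda_j\{f(z_j)-f(z_1)\}v(z_j)=0$, contradicting minimality.

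Thus $\kappa\ne0$, and by (A.6), $P_x$ has a bounded density. If $f'(t)=0$ for some $t$, the positivity and continuity of $p(\cdot\mid x)$ would give

$$
\delta^{-1}P_x\big([f(t)-\delta,f(t)+\delta]\big)\to\infty\qquad\text{as }\delta\downarrow0.
$$

Hence $f'$ has no zeros. □

LEMMA A.5. *Under the conditions of Lemma A.3, if $f$ is strictly monotone, then the scheme is auto-additive, with unique parameters.*

PROOF. The covariance $\kappa$ is positive if $f$ increases and negative if $f$ decreases. Therefore $g=\{f-f(0)\}/\kappa$ is continuous and strictly increasing. It satisfies (A.5), and hence (A.6), with $\kappa$ replaced by $1$.

Fix $x$, put $a=m(x)$, and let $T^x(y)=\int_y^\infty(t-a)p(t\mid x)\,dt$. This function is positive and continuous, and tends to zero at $\pm\infty$. By (A.6),

$$
\int_0^yp(t\mid x)\,dt=\int_0^{g(y)}T^x(g^{-1}(u))\,du.
$$

The inverse function theorem shows that $g$ is continuously differentiable, with

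$$
g'(y)=p(y\mid x)/T^x(y)>0. \tag{A.8}
$$

Hence $(T^x)'=-(y-a)g'T^x$, so $T^x$ is proportional to $e^{ag-V}$. Since $T^x(\pm\infty)=0$ and $|g|\le V+C$, we have $V(\pm\infty)=\infty$. Thus $g\in\mathcal G$ and $p(\cdot\mid x)=p_{m(x)}$.

It remains to identify $m$. Put

$$
\ell_r(y,z)=\log\frac{\psi_r(y,z)\psi_r(0,0)}{\psi_r(y,0)\psi_r(0,z)}.
$$

Computing $\log[p(y\mid x)p(0\mid0)/\{p(y\mid0)p(0\mid x)\}]$ from (2.1) and from (2.3) gives

$$
\sum_k\ell_{|k|}(y,x_k)=\{m(x)-m(0)\}g(y). \tag{A.9}
$$

Setting all coordinates but $x_r$ to zero shows that $\ell_r(y,z)=g(y)h_r(z)$ for some function $h_r$. As $\ell_r$ is symmetric, $h_r=\beta_rg$ for a constant $\beta_r$. Now (A.9) gives (2.5). Uniqueness follows from (A.8). □

LEMMA A.6. *Let Assumption 3.3 hold. Given the values at the odd sites, the $Y_i$ at even sites are independent, with densities $p(\cdot\mid X_i)$. Almost surely, $n/N$ has a positive limit, and the empirical distribution $Q_n$ of $\{X_i:i\in\mathcal S\}$ converges weakly to a distribution with support $D$.*

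PROOF. Conditioning on one site at a time shows that the variables at finitely many pairwise nonadjacent sites are independent given all the others, with densities $p(\cdot\mid X_i)$. This gives the first claim.

By the multiparameter ergodic theorem ([11], Section 6.1), averages of a bounded stationary field over rectangles with a fixed corner converge almost surely as all sides tend to infinity. The limit is the conditional expectation given the invariant $\sigma$-field. Apply this to $(\varphi I_D)(X_i)$ on each even coset of $2\mathbb Z^d$, for $\varphi$ in a countable set of continuous functions on $D$. Choose this set to be dense, and to contain $1$ and a nonzero nonnegative function supported in each rational box.

All the limits then exist, and it suffices to prove that they are positive when $\varphi\ge0$ and $\varphi\not\equiv0$. Let $\mathcal E$ be the event that the limit on $2\mathbb Z^d$ is zero. Then $E[(\varphi I_D)(X_0)I_{\mathcal E}]=0$. The event $\mathcal E$ does not depend on the values at the neighbors of $0$. These neighbors are pairwise nonadjacent, so $X_0$ has a positive density given all other variables. Hence $P(\mathcal E)=0$. □

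**A.2. Proofs of the main results.**

PROOF OF THEOREM 3.1. The scheme (2.5) has the form (2.1) with

$$
\psi_r(y,z)=\exp\big[\beta_rg(y)g(z)-\tfrac12|\beta_r|\{g(y)^2+g(z)^2\}\big]\le1,\qquad
b=g'\exp\big(\mu g+\tfrac12Bg^2-V\big).
$$

By Assumption 3.2,

$$
B|g(y)|\le c|y|+C\qquad\text{for some }c<1. \tag{A.10}
$$

Multiplying by $g'$ and integrating gives $\frac12Bg^2\le cV+C|g|$. Together with (2.2), this verifies Assumption 3.1 with $\rho=|\mu|+B|g|$.

On a discrete torus of side at least 3, consider the density proportional to the product of all site and bond factors. It is translation invariant and has the conditional densities (2.5). Put $U_0=g(Y_0)$. The moments $E[Y_0U_0]$ and $EU_0^2$ are finite by Assumption 3.1. By (2.4), the Cauchy–Schwarz inequality and (A.10),

$$
E[Y_0U_0]=1+E[m(X_0)U_0]\le1+|\mu|E|U_0|+B\,EU_0^2\le1+cE[Y_0U_0]+CE|U_0|.
$$

For every $\delta>0$ we have $|g(y)|\le\delta yg(y)+C_\delta$. Hence $E[Y_0U_0]$ is bounded uniformly in the side of the torus. So is $E|Y_0|$, since $|y|\le1+Cyg(y)$.

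The periodic extensions of these laws are therefore tight on $\mathbb R^{\mathbb Z^d}$. Any weak limit, as the side tends to infinity, is stationary and has $E|Y_0|<\infty$.

Let $\varphi$ be bounded and continuous on $\mathbb R$. Let $h$ be a bounded continuous function of finitely many coordinates other than $Y_0$. On all large tori,

$$
E[\varphi(Y_0)h]=E\big[h\,E_{X_0}\varphi(Y)\big].
$$

This identity passes to the limit, because $x\mapsto E_x\varphi(Y)$ is bounded and continuous. Thus the limit follows (2.5). Since $p_a$ has mean $a$, it satisfies (1.2). □

PROOF OF THEOREM 3.2. Under (i), $\psi_2$ is complete by Lemma A.1(iii). Apply Lemmas A.2, A.3 and A.5 to axis 1.

Under (ii), either $\psi_1$ is complete by Lemma A.1(ii), or $\psi_1=\psi_2$. In both cases Lemmas A.2 and A.3 apply to axis 2. By Lemma A.4, $g_2$ is strictly monotone, and Lemma A.5 completes the proof. □

PROOF OF COROLLARY 3.1. Since $h$ has no nonzero period, condition (i) of Theorem 3.2 holds. Comparing (2.5) with (3.1) gives $\beta_1g(z)=\gamma z$. Thus $g$ is linear, $p_a$ is normal and $h$ is affine. □

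PROOF OF THEOREM 3.3. Condition on a realization at the odd sites for which the conclusions of Lemma A.6 hold. The $X_i$ are now fixed and the $Y_i$ are independent. The variables $t$ and $y$ range over $[-L,L]$.

The means $m(X_i)$ lie in a compact interval $[a_0,a_1]$, on which $p_a\le C(p_{a_0}+p_{a_1})$. Hence the $\varepsilon_i^2$ are uniformly integrable, and the densities are uniformly bounded on compact sets. The function $m$ is Lipschitz on $D$. So is $\pi_t(x)=E_xI(Y>t)$, uniformly in $t$, because its derivative with respect to $a=m(x)$ is the covariance of $g(Y)$ and $I(Y>t)$.

Let $\hat F$ be the empirical distribution function of the $Y_i$. Put $F_n=E\hat F$ and $T_n=n^{-1}\sum_iT_{m(X_i)}$. By (2.3),

$$
dF_n=T_n\,dg. \tag{A.11}
$$

Also $T_n\to T$ uniformly, and $T$ is positive and continuously differentiable.

*Step 1. Expansion of $\hat T$.* Let $\Pi$ be the projection matrix of the regression in Step 1 of Section 2, and let $\Pi^\perp$ be its complement. Regard $m$, $\varepsilon$, $\pi_t$ and $\eta_t=(I(Y_i>t)-\pi_t(X_i))_i$ as vectors in $\mathbb R^n$. The additivity of $m$ and the Lipschitz bounds give

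$$
\|\Pi^\perp m\|\le C\sqrt n/K,\qquad\|\Pi^\perp\pi_t\|\le C\sqrt n/J.
$$

Independence and $\operatorname{rank}\Pi\le(d+1)K$ give $E\|\Pi\varepsilon\|^2+E\|\Pi\eta_t\|^2\le CK$. As in series estimation of partially linear models [5], write

$$
n\hat T(t)=\varepsilon^\tau\eta_t-\varepsilon^\tau\Pi\eta_t+\varepsilon^\tau\Pi^\perp\pi_t+m^\tau\Pi^\perp\eta_t+m^\tau\Pi^\perp\pi_t.
$$

The expected absolute values of the last four terms are at most

$$
CK,\qquad C\sqrt n/J,\qquad C\sqrt n/K,\qquad Cn/(KJ),
$$

respectively. All are $o(\sqrt n)$ by Assumption 3.4. By (2.4), $E[\varepsilon^\tau\eta_t]=nT_n(t)$. Therefore, with $\Gamma_n(t)=n^{-1/2}\{\varepsilon^\tau\eta_t-nT_n(t)\}$,

$$
\sup_tE\big|\sqrt n\{\hat T(t)-T_n(t)\}-\Gamma_n(t)\big|\to0,\qquad\sup_tE\Gamma_n(t)^2\le C. \tag{A.12}
$$

Next, $\hat\varepsilon-\varepsilon=\Pi^\perp m-\Pi\varepsilon$, so

$$
n^{-1}E\|\hat\varepsilon-\varepsilon\|^2\to0. \tag{A.13}
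$$

Thus $\hat T(t)$ is uniformly within $o_P(1)$ of $n^{-1}\sum_i\varepsilon_iI(Y_i>t)$. Splitting $\varepsilon_i$ into its positive and negative parts writes this average as a difference of two monotone functions with equicontinuous expectations. Chebyshev's inequality on a finite grid then gives

$$
\sup_t|\hat T(t)-T(t)|=o_P(1). \tag{A.14}
$$

The total variation of $\hat T$ is at most $n^{-1}\sum_i|\hat\varepsilon_i|=O_P(1)$.

*Step 2. Expansion of $\hat g$.* Put $\alpha_n=\sqrt n(\hat F-F_n)$. By (A.11),

$$
\sqrt n\{\hat g(y)-g(y)\}=\int\frac{\chi_y}{\hat T}\,d\alpha_n-\int\frac{\chi_y\sqrt n(\hat T-T_n)}{\hat T}\,dg. \tag{A.15}
$$

The empirical process of independent variables whose densities are dominated by one integrable function is bounded in probability and asymptotically uniformly equicontinuous ([10], Theorem 2.2.1). So, given $\delta>0$, with arbitrarily high limiting probability $\alpha_n$ is within $\delta$ of a step function on a fixed partition, with $k$ intervals, say.

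Put $D_n=1/\hat T-1/T$. Integration by parts, applied to the difference between $\alpha_n$ and the step function, gives

$$
\sup_y\Big|\int\chi_yD_n\,d\alpha_n\Big|\le C\delta\{\|D_n\|_\infty+\mathrm{TV}(D_n)\}+Ck\|\alpha_n\|_\infty\|D_n\|_\infty,
$$

where TV denotes total variation on $[-L,L]$. By Step 1, $\|D_n\|_\infty=o_P(1)$ and $\mathrm{TV}(D_n)=O_P(1)$. As $\delta$ is arbitrary, the left-hand side is $o_P(1)$.

Applying (A.12) and (A.14) to the second integral in (A.15), we obtain, uniformly in $y$,

$$
\begin{aligned}
\sqrt n\{\hat g(y)-g(y)\}&=\int\frac{\chi_y}{T}\,d\alpha_n-\int\frac{\chi_y\Gamma_n}{T}\,dg+o_P(1)\\
&=\frac1{\sqrt n}\sum_i\xi_y(X_i,Y_i)+o_P(1).
\end{aligned} \tag{A.16}
$$

In the last equality the two centering terms cancel by (A.11).

The first integral in (A.16) is asymptotically uniformly equicontinuous in $y$, by integration by parts. The increments of the second are at most $C|y-y'|^{1/2}(\int\Gamma_n^2\,dt)^{1/2}$, and $\int\Gamma_n^2\,dt=O_P(1)$. This proves tightness and the continuity of the limit.

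Each $\xi_y(X_i,Y_i)$ has mean zero by (2.3) and (2.4). Both it and $W(X_i)\varepsilon_i$ are bounded by $C(1+|\varepsilon_i|)$, so the Lindeberg condition holds. Their averaged covariances are integrals of continuous functions with respect to $Q_n$, and therefore converge. This proves (3.2), jointly with $n^{-1/2}\sum_iW(X_i)\varepsilon_i\xrightarrow{D}\zeta$.

*Step 3. Expansion of $\hat\theta$.* The matrix $\hat M=\int\hat W\hat W^\tau dQ_n$ converges in probability to $M$. This limit is nonsingular, since $Q$ has support $D$ and $g$ is strictly increasing. We have

$$
\hat M\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_i\hat W(X_i)\varepsilon_i-\int\hat W\,\sqrt n(\hat W-W)^\tau\theta\,dQ_n.
$$

In the first sum, $\hat W$ can be replaced by $W$ at a cost of $o_P(1)$. To see this, approximate $\sqrt n(\hat g-g)$ within $\delta$ by a step function on a fixed partition. Then use $n^{-1}\sum_i|\varepsilon_i|=O_P(1)$, and the fact that $n^{-1}\sum_i\varepsilon_i\varphi(X_i)=o_P(1)$ for each fixed bounded $\varphi$.

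Now (3.3) follows from Step 2, the weak convergence of $Q_n$ and the continuity of $\mathbb G$. Since $n/N$ has a positive limit almost surely, integrating the conditional probabilities gives (3.4). □

PROOF OF COROLLARY 3.2. Condition as in the preceding proof, and let $\Sigma$ be the covariance matrix of $(\mathbb G(y_l))_{l\le q}$. For any $x$, the function $z\mapsto\sum_l\lambda_l\xi_{y_l}(x,z)$ has a jump of size $|\lambda_l|/T(y_l)$ at $y_l$. It can vanish almost everywhere only if every $\lambda_l$ is zero. Hence $\Sigma$ is nonsingular.

With probability tending to one, $\hat g$ is nondecreasing. Together with (3.2) and (A.14), this gives $\|\hat\Phi_y-\Phi_y\|_\infty=o_P(1)$. Averaging over cubes is a projection of rank at most $K$, and $x\mapsto E_x\Phi_y(Y)$ is Lipschitz. Therefore

$$
n^{-1}\sum_i\{\bar\Phi_{i,y}-E_{X_i}\Phi_y(Y)\}^2=o_P(1)+O_P(K/n+J^{-2})=o_P(1).
$$

The $\bar\Phi_{i,y}$ are bounded by $\|\hat\Phi_y\|_\infty$. Using (A.13), (A.14) and the uniform integrability of the $\varepsilon_i^2$, we conclude that

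$$
n^{-1}\sum_i\{\hat\xi_{i,y}-\xi_y(X_i,Y_i)\}^2=o_P(1).
$$

The weak law of large numbers for uniformly integrable independent arrays now gives $\hat\Sigma\to\Sigma$ in probability.

The vector $A(g(y_1),\dots,g(y_q))^\tau$ is zero exactly when the ratios $g(y_l)/y_l$ are equal. Both assertions therefore follow conditionally from (3.2), and unconditionally by dominated convergence. □
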